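\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\orb}{{\mathbb O}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sQ}{{\mathcal Q}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Spec}{Spec}

\title{Symplectic resolutions for Poisson varieties of linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
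\begin{document}

\begin{abstract}
We extend the theorems of Brion--Fu and Namikawa on conical symplectic
varieties to varieties without a $\C^*$-action, assuming only that the Poisson
bracket grows at most linearly. The locus of symplectic singularities of such a
variety is a fibre bundle over a smooth base, whose fibre is the product of an
affine space and a nilpotent orbit closure, up to normalization and finite
covers. When there is no cover, every symplectic resolution is a bundle of
Springer resolutions. This applies to the coadjoint orbits of all linear
algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
In this note, a {\em Poisson variety} is an irreducible normal complex variety
$X$ with a Poisson bracket which is non-degenerate on a dense open subset. We
write $\omega$ for the corresponding rational $2$-form. The {\em symplectic
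locus} $X^\circ$ is the largest open subset of $X$ on whose resolutions $\omega$
is regular. A proper birational morphism $Z\to X^\circ$ is a {\em symplectic
resolution} if $Z$ is smooth and $\omega$ is a symplectic form on $Z$.

A finite morphism $\iota=(q,x):X\to\C^m\times\C^N$ has {\em linear growth} if
$\{q_a,q_b\}=0$ for all $a,b$, and for each $R>0$ there is a constant $C$ such
that
\[
|\{q_a,x_i\}|\le C,\qquad |\{x_i,x_j\}|\le C(1+|x|)
\]
at all points where $|q|\le R$.
\end{definition}

Thus $X=X^\circ$ exactly when $X$ has symplectic singularities in the sense of
Beauville \cite{B}. The basic case is that where $m=0$ and $X$ is the
normalization of a subvariety $W\subset\C^N$. The only condition is then that
the brackets of the coordinates grow at most linearly on $W$.

Let $G$ be a semisimple group and $\orb\subset\fg\simeq\fg^*$ a nilpotent orbit.
By a {\em cover} of $\bar\orb$ we mean its normalization $F$ in a connected
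finite \'etale cover of $\orb$. The map $F\to\fg$ has linear growth, and
$F=F^\circ$ by the theorem of Hinich and Panyushev \cite{H,Pa}. If $P\subset G$
is parabolic and the moment map sends $T^*_{G/P}$ birationally onto $\bar\orb$,
we call it a {\em Springer resolution} of $\bar\orb$ or of its normalization.
There are many examples of linear growth which are not cones. One is the
cotangent bundle of a smooth affine variety $U$, with a closed $2$-form $\beta$
on $U$ added to its symplectic form; we denote it by $T^*_{U,\beta}$. Others
come from coadjoint orbits of groups which need not be reductive (Section 3).

Fu \cite{F} proved that all symplectic resolutions of nilpotent orbit closures
are Springer resolutions. Brion and Fu \cite{BF} extended this to subvarieties
$W\subset\C^N$, smooth in codimension one, under three hypotheses: $W$ is stable
under dilations, $W_{reg}$ carries a symplectic form of weight one, and this
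form extends to resolutions. Namikawa \cite{N1,N2} then removed the assumption
that a symplectic resolution exists. He showed that a conical symplectic variety
whose form has weight $l$, and whose coordinate ring is finite over the
subalgebra generated in degree $l$, is a cover of a nilpotent orbit closure. All
these varieties have linear growth, and all these results assume a contracting
$\C^*$-action for which $\omega$ is homogeneous.

We show that the growth condition alone determines the geometry. No group action
is assumed, and the extension property of $\omega$ enters only through the
definition of $X^\circ$.

\begin{theorem}\label{main}
Let $X$ be a Poisson variety with a finite morphism $\iota$ of linear growth.
Then there exist a smooth variety $B$, a morphism $f:X^\circ\to B$, an integer
$k\ge0$, a nilpotent orbit $\orb$ in a semisimple Lie algebra $\fg$ (possibly
zero) and a cover $F$ of $\bar\orb$, with the following properties.

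(i) $B$ is covered by \'etale maps $U\to B$ for which there is a Poisson
isomorphism over $U$
\[
X^\circ\times_BU\ \simeq\ T^*_{U,\beta}\times\C^{2k}\times F .
\]

(ii) If $\iota$ is birational onto its image, then $F$ is the normalization
of~$\bar\orb$.

(iii) In that case, every symplectic resolution of $X^\circ$ is, in each chart
of (i), the product of the identity with a Springer resolution
$T^*_{G/P}\to F$. The symplectic resolutions of $X^\circ$ correspond bijectively
to the conjugacy classes of such $P$ which are fixed by the monodromy
$\pi_1(B)\to{\rm Out}(\fg)$.

(iv) If the bracket vanishes at one point of $X^\circ$, then $X=X^\circ=F$, and
$\iota$ is the map $F\to\fg$ followed by an affine linear map.
\end{theorem}

The monodromy in (iii) is that of a bundle of Lie algebras with fibre $\fg$,
constructed in Proposition \ref{structure}. For a variety as in \cite{BF}, the
functions $\{x_i,x_j\}$ are homogeneous of degree one and the bracket vanishes
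at the vertex. So (ii)--(iv) give back the theorem of \cite{BF}, together with
Namikawa's description of these varieties. The proof uses neither result.

Some limits of Theorem \ref{main} are as follows. On the surface
$x_1x_2=x_3^3$, the largest bracket is $\{x_1,x_2\}=-3x_3^2=O(|x|^{4/3})$, and
the conclusions fail. So the exponent $1$ cannot be replaced by $4/3$; we do not
know what happens in between. Also, one cannot replace $X^\circ$ by $X$, even if
$X_{reg}$ is symplectic. Indeed, the preprint \cite{OAI} constructs a singular
normal affine surface $\Sigma$ with free tangent sheaf, and
$X=\Spec{\rm Sym}\,T_\Sigma$ has $X^\circ=X_{reg}\neq X$ by Proposition
\ref{transitive}. We do not know whether this can occur for $m=0$.

The key step is Lemma \ref{ideal}, which takes the place of Namikawa's
construction of infinitely many leaves (Prop.~4 of \cite{N1}). It is related to
Polishchuk's criterion for blowing up Poisson subvarieties \cite{Po}. The
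reduction along abelian and Heisenberg ideals is adapted from the orbit method
\cite{Di,Du}, and the bundles in (i) are twisted versions of the phase spaces of
\cite{W}.

\section{Proof of Theorem \ref{main}}

We will use the following criterion twice. Suppose that a variety of dimension
$r$ has vector fields $\delta_1,\dots,\delta_r$ and functions $b_1,\dots,b_r$
such that $\det(\delta_i b_j)$ is invertible. Then it is smooth, and the $b_j$
are \'etale coordinates. Indeed, vector fields are tangent to each component of
the singular locus \cite{Se}, and such a component has dimension less than $r$.

\begin{lemma}\label{log}
Let $X$ be a Poisson variety, $D$ a prime divisor on a normal variety birational
to $X$, and $\Lambda\subset\C(X)$ the local ring of $D$. Let $t\neq0$ belong to
the maximal ideal of $\Lambda$, and let $g_i\in\Lambda$ be elements whose
residues contain a transcendence basis of $\C(D)$. Let $h\in\Lambda$. If all
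$\{g_i,g_j\}$ and $\{t,g_i\}/t$ lie in $h\Lambda$, then
$\{a,b\}\in h\,ab\,\Lambda$ for all $a,b\in\C(X)$.
\end{lemma}

\begin{proof}
The form $dt/t$ has nonzero residue along $D$, and the $dg_i$ span
$\Omega^1_{\C(D)}$. By Nakayama's lemma, these forms generate the
$\Lambda$-module $\Omega^1(\log D)$. So the Poisson bivector takes values in
$h\Lambda$ on this module, which contains $da/a$ and $db/b$.
\end{proof}

\begin{lemma}\label{ideal}
Let $X$ be an affine Poisson variety and $A\subset\C[X]$ a finitely generated
subalgebra over which $\C[X]$ is finite. If a nonzero ideal $I\subset A$
satisfies $\{I,I\}\subset I^2$, then $I$ has no zero in $X^\circ$.
\end{lemma}

\begin{proof}
Let $z\in X$ be a zero of $I$, and let $Y\to X$ be the normalized blow-up of
$I\sO_X$. The Cartier divisor defined by $I\sO_Y$ has a component $D$ whose
image contains $z$. Choose $t\in I$ which generates $I\Lambda$, where $\Lambda$
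is the local ring of $D$. As $Y$ is finite over the blow-up of $I$ in $\Spec A$,
the residues of the functions $a/t$, $a\in I$, contain a transcendence basis of
$\C(D)$. For $a,b\in I$, the functions
\[
\frac{\{t,a/t\}}{t}=\frac{\{t,a\}}{t^2},\qquad
\Big\{\frac at,\frac bt\Big\}=\frac{t\{a,b\}-a\{t,b\}-b\{a,t\}}{t^3}
\]
lie in $\Lambda$. Lemma \ref{log} with $h=1$ gives
$\{\Lambda,\Lambda\}\subset\Lambda$ and $\{s,\Lambda\}\subset s\Lambda$ for a
uniformizer $s$. So the bivector is regular and degenerate along $D$. Its
inverse $\omega$ has a pole along $D$, whence $z\notin X^\circ$.
\end{proof}

A {\em linear structure} on a Poisson variety $X$ consists of a dominant affine
morphism $f:X\to B$ to a variety and a coherent $\sO_B$-module $\sL$ with
$\sO_B\subset\sL\subset f_*\sO_X$, such that $f_*\sO_X$ is finite over
$\sO_B[\sL]$ and
\[
\{\sO_B,\sO_B\}=0,\qquad\{\sL,\sO_B\}\subset\sO_B,\qquad\{\sL,\sL\}\subset\sL .
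\]
Then $\sL$ is a Lie algebroid, with anchor $\sL\to T_B$,
$l\mapsto\{l,\cdot\}$. We call the structure {\em transitive} if $B$ is smooth
and the anchor is surjective.

\begin{proposition}\label{growth}
Let $\iota=(q,x)$ have linear growth, and let $L_0$ be the integral closure of
$\C[q]$ in $\C(X)$. Then $X$ has a linear structure with base $\Spec L_0$, for
which the $q_a$ and $x_i$ are sections of $\sL$.
\end{proposition}

\begin{proof}
Let $\bar X$ be the normalization in $\C(X)$ of the closure of $\iota(X)$ in
$\C^m\times\PP^N$. Then $X=\bar X\setminus D_\infty$, where $D_\infty$ is the
pull-back of the hyperplane at infinity. Since $\bar X$ is normal and proper
over $\C^m$, we have $L_0=H^0(\bar X,\sO)$, and
$L_1:=H^0(\bar X,\sO(D_\infty))$ is a finite $L_0$-module. The bracket vanishes
on $L_0$, which is algebraic over $\C[q]$.

Let $D$ be a component of $D_\infty$, with local ring $\Lambda$. We may assume
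that $t=1/x_1$ is a local equation of $D_\infty$ along $D$. The residues of the
$q_a$ and $tx_i$ contain a transcendence basis of $\C(D)$. By the growth
condition, $\{q_a,x_i\}$ and $t\{x_i,x_j\}$ are bounded near a general point of
$D$, so they lie in $\Lambda$. Hence $t\Lambda$ contains
\[
\{t,q_a\}/t=-t\{x_1,q_a\}\quad\text{and}\quad\{t,tx_i\}/t=-t^2\{x_1,x_i\},
\]
and by the Leibniz rule it also contains $\{q_a,tx_i\}$ and $\{tx_i,tx_j\}$.
Lemma \ref{log} with $h=t$, applied to every $D$, yields
$\{L_1,L_0\}\subset L_0$ and $\{L_1,L_1\}\subset L_1$.
\end{proof}

Conversely, given a linear structure with $B$ affine, generators $q_a$ of the
algebra $\C[B]$ and generators $x_i$ of the module $H^0(B,\sL)$ define a finite
morphism of linear growth.

\begin{proposition}\label{transitive}
Every linear structure is transitive over an open subset of $B$ which contains
$f(X^\circ)$.
\end{proposition}

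\begin{proof}
We may assume that $B$ is affine of dimension $r>0$. Put $L=H^0(B,\sL)$ and
$A=\C[B][L]$. Let $J\subset\C[B]$ be the ideal generated by the determinants
$\det(\{l_i,b_j\})_{1\le i,j\le r}$ with $l_i\in L$ and $b_j\in\C[B]$. By the
criterion above, the structure is transitive outside the zeros of $J$.

If the $b_j$ are algebraically independent, their Hamiltonian vector fields are
linearly independent over $\C(X)$. Since $dL$ spans $\Omega^1_{\C(X)}$, it
follows that $J\neq0$. For $l\in L$, the Jacobi identity expresses the bracket
of $l$ with one of our determinants as a sum of $2r$ others, in which some $l_i$
is replaced by $\{l,l_i\}$ or some $b_j$ by $\{l,b_j\}$. So $\{L,J\}\subset J$.
Hence the ideal $I=JA$ contains $\{A,J\}$. Together with $\{J,J\}=0$ and
$\{A,A\}\subset A$, this gives $\{I,I\}\subset I^2$. We conclude by Lemma
\ref{ideal}.
\end{proof}

The following two operations produce new linear structures.

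(a) Replace $B$ by an open subset containing $f(X^\circ)$, and $X$ by its
preimage. This does not change $X^\circ$.

(b) Given a factorization $X\to B'\to B$ with $X\to B'$ dominant,
$\{\sO_{B'},\sO_{B'}\}=0$ and $\{\sL,\sO_{B'}\}\subset\sO_{B'}$, replace
$(B,\sL)$ by $(B',\sO_{B'}\sL)$.

In (b), the bracket relations follow from the Leibniz rule, and the affineness
and finiteness conditions persist because $B'$ is separated.

\begin{proposition}\label{structure}
Any linear structure on $X$ can be turned, by finitely many operations (a) and
(b), into a transitive linear structure $(f:X^\circ\to B,\sL)$ which satisfies
Theorem \ref{main} (i). Moreover, there is a bundle of Lie algebras
$\sG\subset f_*\sO_{X^\circ}$ such that, in each chart, $\sG=\sO_U\otimes\fg$
and
\begin{equation}\label{eq}
\sL+\sQ=\sum_i\sO_U\,p_i+\sQ+\sO_U\otimes\fg .
\end{equation}
Here the $p_i$ are linear coordinates on the fibres of $T^*_U$, and $\sQ$
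consists of the polynomials of degree $\le2$ on $\C^{2k}$ with coefficients in
$\sO_U$.
\end{proposition}

\begin{proof}
Ascending chains of subfields of $\C(X)$ over $\C$ stabilize. So, among the
structures $(f:X'\to B,\sL)$ obtained by the two operations, there is one for
which $\C(B)$ is maximal. Here $X^\circ\subset X'\subset X$. By Proposition
\ref{transitive}, we may assume that it is transitive. Proposition \ref{growth},
applied over affine open subsets of $B$, shows that the integral closure of
$\sO_B$ in $\C(X)$ satisfies the conditions of (b). Hence $\C(B)$ is
algebraically closed in $\C(X)$.

\smallskip
{\em Step 1: invariant bundles.}
Call a coherent submodule $\sM\subset f_*\sO_{X'}$ {\em invariant} if
$\{\sO_B,\sM\}=0$ and $\{\sL,\sM\}\subset\sM$. The bracket is $\sO_B$-linear on
such modules. A local splitting of the anchor defines a connection on each of
them, compatible with products and brackets. A coherent sheaf with a connection
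on a smooth complex variety is locally free, so invariant modules and their
quotients by invariant submodules are vector bundles. Sums, products, brackets
and centralizers of invariant bundles are invariant. So is the radical of an
invariant bundle of Lie algebras, being the orthogonal of the derived algebra
for the Killing form. All the maps involved have constant rank, so these
constructions commute with passing to fibres.

Suppose that $\sM\supset\sO_B$ is invariant and $\{\sM,\sM\}=0$. Then (b)
applies to $B'=\Spec_B\sO_B[\sM]$, so $\sM\subset\C(B)$ by maximality. As
$\sM/\sO_B$ is locally free, we get $\sM=\sO_B$.

\smallskip
{\em Step 2: the Heisenberg part and the semisimple part.}
Consider the invariant bundles $\sH\supset\sO_B$ with $\{\sH,\sH\}\subset\sO_B$.
By Step 1 the centre of $\sH$ is $\sO_B$. So $\sH/\sO_B$ is a symplectic vector
bundle, of some rank $2k\le\dim X$. Fix $\sH$ with $k$ maximal, and put
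\[
\sQ=\sH\cdot\sH,\qquad \sK=\{l\in\sL+\sQ \mid \{l,\sH\}=0\}.
\]
The module $\sL+\sQ$ is closed under the bracket, and $\sK$ is an invariant
bundle of Lie algebras with $\sO_B$ in its centre.

We claim that the radical $\sR$ of $\sK$ equals $\sO_B$. Otherwise, the last
nonzero term of the derived series of $\sR/\sO_B$ has an invariant preimage
$\sH'\neq\sO_B$ with $\{\sH',\sH'\}\subset\sO_B$. The brackets of $\sH+\sH'$
also lie in $\sO_B$, so $\sH'\subset\sH$ by the choice of $k$. But $\sH'$
commutes with $\sH$, whose centre is $\sO_B$. This contradiction proves the
claim. Therefore $\sK=\sO_B\oplus\sG$, where $\sG=\{\sK,\sK\}$ is a bundle of
semisimple Lie algebras. As these are rigid, $\sG$ is \'etale locally trivial.
Let $\fg$ be its fibre and $G$ the corresponding simply connected group.

\smallskip
{\em Step 3: local coordinates.}
Let $U\to B$ be \'etale, with $U$ affine and connected, such that $U$ has
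\'etale coordinates $y_1,\dots,y_r$, the bundle $\sG$ becomes
$\sO_U\otimes\fg$, and $\sH$ has a basis $1,w_1,\dots,w_{2k}$ with
$(\{w_i,w_j\})$ the standard symplectic matrix. Such maps cover $B$. The variety
$X_U=X'\times_BU$ is irreducible, because $\C(B)$ is algebraically closed in
$\C(X)$, and it inherits a linear structure over $U$.

For $l\in\sL+\sQ$, the functions $\{l,w_i\}$ are affine linear in $w$, with
coefficients in $\sO_U$. By the Jacobi identity,
$\sum_i\{l,w_i\}\,\partial/\partial w_i$ is a family of symplectic vector fields
on $\C^{2k}$. It is therefore Hamiltonian for some $Q\in\sQ$, and $l-Q$ commutes
with all the $w_i$. Consequently, the kernel of the anchor on $\sL+\sQ$ is
$\sQ+\sK$, and we can choose $p_1,\dots,p_r\in\sL+\sQ$ with
\[
\{p_i,y_j\}=\delta_{ij},\qquad\{p_i,w_j\}=0 .
\]
The operator $\{p_i,\cdot\}-\partial/\partial y_i$ is an $\sO_U$-linear
derivation of $\sO_U\otimes\fg$, hence inner. After subtracting a section of
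$\sG$ from $p_i$, we also have $\{p_i,\fg\}=0$. Then $\beta_{ij}=\{p_i,p_j\}$
lies in the centre $\sO_U$ of $\sK$, and the Jacobi identity says that
$\sum\beta_{ij}\,dy_i\wedge dy_j$ is closed. We have obtained \eqref{eq}, and
with it a finite Poisson morphism
\[
\varphi:X_U\longrightarrow S\times\fg^*,\qquad S=T^*_{U,\beta}\times\C^{2k}.
\]

The image of $\varphi$ is a closed irreducible Poisson subvariety. All vector
fields of $S$ are tangent to it, so it is the product of $S$ with a $G$-stable
subvariety of $\fg^*$. The latter is generically symplectic, hence the closure
of an orbit $\orb$. Over $S\times\orb$ the map $\varphi$ is \'etale: apply the
criterion to the pull-backs of local coordinates and to their Hamiltonian vector
fields. Now $\pi_1(S\times\orb)=\pi_1(U)\times\pi_1(\orb)$. So, after replacing
$U$ by a finite \'etale cover, we have
$\varphi^{-1}(S\times\orb)=S\times\hat\orb$ for a connected finite \'etale cover
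$\hat\orb$ of $\orb$. Since $X_U$ is normal, $X_U=S\times F$, where $F$ is the
normalization of $\bar\orb$ in $\hat\orb$. Up to isomorphism, $F\to\fg^*$ does
not depend on the chart, as any two charts meet.

\smallskip
{\em Step 4: the orbit is nilpotent.}
Identify $\fg^*$ with $\fg$ by the Killing form, and order the additive group
$\C={\mathbb R}^2$ lexicographically. For $\xi\in\bar\orb$, let $\fp(\xi)$ be
the sum of the generalized eigenspaces of ${\rm ad}\,\xi$ for the eigenvalues
$\ge0$. This is a parabolic subalgebra. The characteristic polynomial of
${\rm ad}\,\xi$ is constant on $\bar\orb$, so $\xi\mapsto\fp(\xi)$ is an
equivariant morphism onto a flag variety $G/P'$. It commutes with automorphisms
of $\fg$. Hence we get a morphism from $X'$ onto a subvariety $B'$ of a
Grassmann bundle of $\sG$, with $B'\times_BU=U\times G/P'$.

By \eqref{eq}, we have $\{\sL,\sO_{B'}\}\subset\sO_{B'}$. Let $\xi\in\orb$ and
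$\fp=\fp(\xi)$. The fibre of $\orb\to G/P'$ has tangent space $[\fp,\xi]$ at
$\xi$. Its symplectic orthogonal is contained in the nilradical $\fp^\perp$, and
$\fp^\perp=[\fp^\perp,\xi]\subset[\fp,\xi]$ because ${\rm ad}\,\xi$ is
invertible on $\fp^\perp$. So the fibres are coisotropic, and
$\{\sO_{B'},\sO_{B'}\}=0$. Operation (b) and the maximality of $\C(B)$ force
$P'=G$. Thus ${\rm ad}\,\xi$ has no negative eigenvalue. Its trace is zero, so
it is nilpotent.

Finally, $S\times F$ has symplectic singularities, and therefore $X'=X^\circ$.
\end{proof}

We turn to resolutions. When $S$ is a point, the next statement is the theorem
of \cite{F}. We include a short proof which needs no projectivity; the
identification of the attracting set with a cotangent bundle is as in Lemma 3.7
of \cite{F}.

\begin{proposition}\label{springer}
Let $S$ be a smooth connected symplectic variety and $F$ the normalization of a
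nilpotent orbit closure in $\fg$. Every symplectic resolution
$\pi:Z\to S\times F$ is the product of ${\rm id}_S$ with a Springer resolution
$T^*_{G/P}\to F$, and $P$ is unique up to conjugacy.
\end{proposition}

\begin{proof}
Local holomorphic vector fields on $S$ lift to $Z$, being combinations of
Hamiltonian ones. Their flows lift too, as $\pi$ is proper. So over a small
polydisc $\Delta\subset S$ with centre $s$, we have $Z\simeq\Delta\times Z_s$
over $\Delta\times F$. It follows that $Z_s\to F$ is a symplectic resolution,
and that the birational map $Z\dashrightarrow S\times Z_s$ is biholomorphic,
hence an isomorphism. We may thus assume that $S$ is a point.

Let $e$ be the Euler vector field of $F$ and $\theta=i_e\omega$, so that
$d\theta=\omega$. The form $\theta$ is regular on a $\C^*$-equivariant
resolution, hence on every resolution. As $\omega$ is non-degenerate on $Z$, the
field $e$ is regular there. By properness, the action of $G\times\C^*$ lifts to
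$Z$, holomorphically and hence algebraically. At a $\C^*$-fixed point, $\omega$
pairs the tangent weights $j$ and $1-j$.

Suppose that some fixed point has a negative weight, and let $-j$ be the least
weight that occurs. Then $j+1\ge2$ occurs at the same point. Let $Z'$ be the
component through that point of the fixed locus of the $(j+1)$-th roots of
unity. It is smooth, and complete because it maps to $0\in\fg$. As $\C^*$ acts
non-trivially on $Z'$, some fixed point has a negative weight tangent to $Z'$.
This weight is a multiple of $j+1$, which contradicts the choice of $j$.

So all weights are $0$ or $1$. Every point of $Z$ has a limit at $0$, again by
properness. By \cite{BB}, the attracting sets of the fixed components are open,
and they partition $Z$. Hence the fixed locus $M$ is connected, and $Z$ is a
vector bundle over $M$ on which $\C^*$ acts by scalars. Since $\theta$ has
weight one and $\theta(e)=0$, it reads $\sum a_{ij}(y)\eta_i\,dy_j$ in base and
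fibre coordinates $(y,\eta)$. The matrix $(a_{ij})$ is invertible because
$d\theta$ is symplectic. This identifies $Z$ with $T^*_M$, and $Z\to\fg^*$ with
the moment map for the action of $G$ on the complete variety $M$.

A nonzero covector orthogonal to a $G$-orbit would span a closed affine line in
a fibre of this proper map. So $G$ acts transitively, and $M=G/P$. An
isomorphism between two resolutions is $G\times\C^*$-equivariant, which gives
the uniqueness of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (i) follows from Propositions \ref{growth} and \ref{structure}. The
components of $\iota$ remain sections of $\sL$ under the operations (a) and (b).
By \eqref{eq}, in each chart they are functions on $S\times\bar\orb$. If they
generate $\C(X)$, then $S\times F\to S\times\bar\orb$ is birational. This proves
(ii).

By Proposition \ref{springer}, a symplectic resolution of $X^\circ$ has the
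stated form in each chart. It therefore singles out a locally constant conjugacy
class of parabolic subalgebras in the fibres of $\sG$, and it is determined by
this class. Conversely, take a class fixed by the monodromy which gives a
Springer resolution of $F$. It defines a bundle $M\to B$ of parabolic
subalgebras of $\sG$. The rational maps $F\dashrightarrow G/P$ glue to a
rational map $X^\circ\dashrightarrow M$. The closure of its graph in
$X^\circ\times_BM$ is $S\times T^*_{G/P}$ in each chart, so it is a symplectic
resolution. This proves (iii).

If the bracket vanishes at a point of $X^\circ$, then $\dim S=0$. So $k=0$ and
$B$ is a point. All the earlier bases were then points as well, so operation (a)
removed nothing, and $X=X^\circ=F$. By \eqref{eq}, the components of $\iota$ lie
in $\C\oplus\fg$. This proves (iv).
\end{proof}

\section{An application}

Let $H$ be any connected linear algebraic group, $O\subset\fh^*$ a coadjoint
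orbit, and $X$ the normalization of $\bar O$. Poisson brackets extend to
normalizations \cite{K}, so $X$ is a Poisson variety. The next result extends
the theorem of \cite{F} to all such orbits. Its second part was proved by
Namikawa \cite{N1,N2} for orbits which are stable under dilations.

\begin{theorem}\label{orbit}
(i) Assertions (i)--(iii) of Theorem \ref{main} hold for $X$, with $\fg$ a
quotient of a subalgebra of $\fh$. In particular, every symplectic resolution of
$\bar O$ is a bundle of Springer resolutions.

(ii) Suppose that $O$ spans $\fh^*$ and that some point of $X^\circ$ lies over
$0\in\fh^*$. Then $\fh$ is semisimple and $O$ is nilpotent.
\end{theorem}

\begin{proof}
Apply Proposition \ref{structure} to the linear structure whose base is a point
and whose module is $\C+\fh\subset\C[X]$. We obtain a transitive structure with
$\sL=\sO_B+\sO_B\fh$, and the proof of Theorem \ref{main} goes through
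unchanged. If $\bar O$ has a symplectic resolution, then $X=X^\circ$.

Let $\fh_b\subset\fh$ be the subalgebra of elements whose vector field vanishes
at $b\in B$. The fibre at $b$ of the kernel of $\sL\to T_B$ is a quotient of
$\C\oplus\fh_b$. By \eqref{eq}, $\sG$ is contained in the sum of this kernel and
$\sQ$, and $\sQ$ commutes with $\sG$. So $\fh_b$ maps onto
${\rm Der}(\sG_b)\simeq\fg$. This proves (i).

Let $z\in X^\circ$ lie over $0$. The fibre over $0$ is finite, so $H$ fixes $z$,
and the vector fields of $\fh$ on $B$ vanish at $f(z)$. By transitivity, $B$ is
a point. Thus $X=\C^{2k}\times F$ and $\fh\subset\sQ\oplus\fg$. Choose the
origin of $\C^{2k}$ at the projection of $z$. Since $z$ is fixed, the components
in $\sQ$ of the elements of $\fh$ have no linear term. So $X\to\fh^*$ is
invariant under $w\mapsto-w$, and $k=0$ because this map is birational onto its
image. Now \eqref{eq} reads $\C+\fh=\C\oplus\fg$. The map $\fh\to\C[X]$ is
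injective, as $O$ spans $\fh^*$, and its image contains no nonzero constant, as
it vanishes at $z$. Hence $\fh\simeq\fg$. Finally, $O$ is nilpotent because
$0\in\bar O$.
\end{proof}

For an example with $B$ and $F$ both non-trivial, let
$H={\rm SO}_n\ltimes\C^n$ with $n\ge4$, and fix a nonzero nilpotent orbit
$\orb\subset\mathfrak{so}_{n-1}$. Consider the pairs
$(\xi,\alpha)\in\mathfrak{so}_n^*\times\C^n$ such that $(\alpha,\alpha)=1$ and
the restriction of $\xi$ to the stabilizer of $\alpha$ lies in $\bar\orb$. They
form a coadjoint orbit closure, for which $X=X^\circ$ and $B$ is the affine
quadric. This variety has the homotopy type of the sphere $S^{n-1}$, so it is
not conical for any $\C^*$-action. As $B$ is simply connected, its symplectic
resolutions are in bijection with the Springer resolutions of $\bar\orb$.

\end{document}
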